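\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bv}{\langle v\rangle}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\na}{\nabla}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\an}[1]{[\![#1]\!]}
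\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Vlasov-Poisson-Landau System in $\R^3_x$: a Short Proof]
{A Short Proof of Stability for the Vlasov-Poisson-Landau System in $\R^3_x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Strain and Zhu on global existence,
uniqueness and decay rates near Maxwellian for the two-species
Vlasov-Poisson-Landau system in $\R^3_x$. An elementary inequality for free
transport replaces the macroscopic moment system, and no linear decay theory
is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

We study the Vlasov-Poisson-Landau system, with all physical constants equal
to one:
\begin{equation}\label{vpl}
\begin{gathered}
\pa_tF_\pm+v\cdot\na_xF_\pm\pm E\cdot\na_vF_\pm=Q(F_++F_-,F_\pm),
\qquad F_\pm(0)=F_{0,\pm},\\
E=-\na_x\phi,\qquad -\Delta\phi=\int_{\R^3}(F_+-F_-)\,dv .
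\end{gathered}
\end{equation}
The unknowns $F_\pm(t,x,v)\ge0$, with $x,v\in\R^3$, are the densities of ions
and electrons, and $\phi$ vanishes at infinity. The Coulomb collision
operator is
\[
Q(G,F)=\na_v\cdot\{(\Phi*G)\na_vF-(\dv\Phi*G)F\},\qquad
\Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),
\]
where the convolutions are in $v$ and $\dv\Phi=-2z/|z|^3$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F_\pm=\mu+\sm f_\pm$. To the pair
$f=(f_+,f_-)$ we attach
\[
h=f_++f_-,\qquad g=f_+-f_-,\qquad
\rho=\int\sm\,g\,dv,\qquad J=\int v\sm\,g\,dv .
\]
Put $\tn=\na_v-v/2$ and $\Ga(p,u)=\mu^{-1/2}Q(\sm p,\sm u)$, so that
\begin{equation}\label{Gamma}
\Ga(p,u)=\tn\cdot\{(\Phi*G)\tn u-(\dv\Phi*G)u\},\qquad G=\sm\,p .
\end{equation}
A pair $f$ determines two linear operators, which act on pairs $u$ by
\[
(\CA^fu)_\pm=\pm E\cdot\tn u_\pm-\Ga(2\sm+h,u_\pm),\qquad
\CT^f=\pa_t+v\cdot\na_x+\CA^f .
\]
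Since $\Ga(\sm,\sm)=0$, the system \eqref{vpl} is equivalent to
\begin{equation}\label{eq}
\CT^ff=S(f),\qquad S_\pm(f)=\pm E\cdot v\sm+\Ga(h,\sm),\qquad
-\Delta\phi=\rho .
\end{equation}
Note that $S$ is linear. The sum and the difference of the two equations are
\begin{align}
(\pa_t+v\cdot\na_x+L_1)h&=\Ga(h,h)-E\cdot\tn g,\label{eqh}\\
(\pa_t+v\cdot\na_x+L_2)g-2E\cdot v\sm&=\Ga(h,g)-E\cdot\tn h,\label{eqg}
\end{align}
where $L_2u=-2\Ga(\sm,u)$ and $L_1u=L_2u-2\Ga(u,\sm)$.

\subsection{Earlier Results and Our Approach}
Guo \cite{G12} proved the stability of $\mu$ for \eqref{vpl} on the torus. He
introduced the factor $e^{\pm\phi}$ and the velocity weights that we use
below. They give an energy inequality which closes once
$\|\pa_t\phi\|_\infty+\|\na_x\phi\|_\infty$ is integrable in time. Strain and
Zhu \cite{SZ} obtained this integrability in $\R^3_x$ from a decay theory for
the linearized system, Duhamel's formula and two families of energy
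functionals. For the one-species problem see \cite{DYZ,LWZ}.

The closest work to ours, and the simplest earlier treatment that we know, is
by Wang \cite{W}. He observed that \eqref{eqg} makes $g$ and $E$ decay as
fast as on the torus, and we use this idea. His existence theorem needs only
two small derivatives, where \cite{SZ} and the present paper need three. His
decay estimates for $h$ concern unweighted spatial derivatives and data in
$\dot H^{-s}_x$ with $s<3/2$, so they do not include \eqref{decay1} below.
Both \cite{SZ} and \cite{W} carry the macro-micro decomposition through the
estimates of every order.

Our proof is shorter for three reasons.

(a) We prove one weighted estimate, for the linear operator $\CT^f$
(Proposition \ref{linear}). All commutators in it are of lower order, so they
need no smallness and no ordering of the $x$ and $v$ derivatives. It serves
for local existence, uniqueness, the global bound and the large higher norms.
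The bounds on $\Ga$ behind it follow from a cross product formula for $\Phi$.

(b) We recover the macroscopic dissipation from the correlation between
$\pa_{x_i}u$ and a small velocity translate of $u$ (Lemma \ref{transport}).
This replaces the moment system. It also shows that the dissipation of order
$n$ is controlled by that of order $n-1$, so the usual unweighted energy
estimate is needed only at order zero.

(c) We apply the estimate in (a) to $f-q$, where $q$ is the low frequency
fluid part of $f$. As $q$ is smooth and Gaussian in $v$, it only adds a
harmless source. The result is one Lyapunov inequality, and the optimal decay
rate follows from it by Fourier splitting.

Lemma \ref{transport} is a compensating function in the sense of Kawashima
\cite{K}. It is a finite difference variant of the mixed term
$(\na_xu,\na_vu)$ of hypocoercivity \cite{HN,MN,V}, which Chaturvedi, Luk and
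Nguyen \cite{CLN} already used to avoid the moment system for the
Vlasov-Poisson-Landau system on the torus. The advantage of the finite
difference is that it costs no velocity derivative.

We also borrow the following. Estimates like those of Proposition
\ref{collision} appear, with longer proofs, in \cite{G02,SZ,W}. The
functional $(J,E)$ is used in \cite{DS,SZ}. Trading velocity weights for time
decay is from \cite{SG}, and Fourier splitting is due to Schonbek \cite{Sch}.
Bounds on the Fourier transform are used for kinetic decay in \cite{DSU}.
Approximation by a time delay is classical; see for instance \cite{CKN}.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_p$ for the inner product
and the $L^p$ norm in $v$. We write $(\cdot,\cdot)$ and $\|\cdot\|_p$ for
those in $x$ or in $(x,v)$. For $\ga\in\mathbb N^6$, $\pa^\ga$ is a
derivative in $(x,v)$, and $\na^iu$ is the list of all such derivatives of
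order $i$. With $\bv=\sqrt{1+|v|^2}$ and $\xi\in\R^3$, set
\[
\an{\xi}^2=\bv^{-3}\big(|\xi|^2+|v\times\xi|^2\big),\qquad
|u|_\si^2=\int\big(\an{\na_vu}^2+\bv^{-1}|u|^2\big)dv .
\]
Let $|\cdot|_*$ be the norm dual to $|\cdot|_\si$ under
$\langle\cdot,\cdot\rangle$. The $L^2_x$ norms of $|u|_\si$ and $|u|_*$ are
$\|u\|_\si$ and $\|u\|_*$. From
$\bv^{-3/2}|\xi|\le\an{\xi}\le\bv^{-1/2}|\xi|$ we get
\begin{equation}\label{norms}
\begin{gathered}
|\bv^{-3/2}u|_{H^1}+|\bv^{-3/2}\tn u|_2\lesssim|u|_\si\le|u|_{H^1},\\
|u|_*\le|\bv^{1/2}u|_2,\qquad |\tn u|_*\lesssim|\bv^{3/2}u|_2 .
\end{gathered}
\end{equation}
If $w=\bv^s$, then $\an{\na w/w}\le|s|\bv^{-5/2}$. Hence $|wu|_\si$ is
equivalent to the norm $|u|_{\si,w}$ of \cite{SZ}. For $s\le0$,
multiplication by $w$ is bounded for $|\cdot|_\si$ and for $|\cdot|_*$.

For $0\le n\le l$ let $w_n=\bv^{2(l-n)}$. The energy and the dissipation are
\[
\CE_{n;l}(f)=\sum_{|\ga|\le n}\|w_{|\ga|}\pa^\ga f\|_2^2+\|E\|_2^2,\qquad
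\CD_{n;l}(u)=\sum_{|\ga|\le n}\|w_{|\ga|}\pa^\ga u\|_\si^2 .
\]
The first is called $\tilde\CE_{n;l}$ in \cite{SZ}. We also need
\[
\CD^*_{n;l}(u)=\sum_{|\ga|\le n}\|w_{|\ga|}\pa^\ga u\|_*^2,\qquad
\CK_n(u)=\sum_{|\ga|\le n}\|\mu^{1/4}\pa^\ga u\|_2^2 .
\]
When $l$ is fixed we write $\CD_n$ and $\CD_n^*$, and we put $\CD_{-1}=0$.

A \emph{solution} on $[0,T]$ is a distributional solution
$f\in C([0,T];L^2)$ of \eqref{eq} for which $\CE_{3;3}(f)$ is bounded. A
function $u$ is \emph{regular} if $\bv^s\pa^\ga u\in L^2$ for all $s$ and
$\ga$, with $C^1$ dependence on time in these norms. For regular data and
solutions we also require $E\in L^2$.

Every solution satisfies $\pa_t\rho+\na_x\cdot J=0$. Thus $-\pa_tE$ is the
orthogonal projection of $J$ onto gradient fields. Since
$\|y\|_\infty\lesssim\|\na_xy\|_{H^1}$ and $\|\na_xE\|_2=\|\rho\|_2$, we have
\begin{gather}
\theta:=\|\pa_t\phi\|_\infty+\|\na_x\phi\|_\infty
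\lesssim\|g\|_2+\|\na_xg\|_2,\qquad
\frac d{dt}\|E\|_2^2=-2(J,E),\label{field}\\
\|\phi\|_\infty\lesssim\|E\|_{H^1},\qquad
\|E\|_{H^{n+1}}^2\lesssim\|E\|_2^2+\CK_n(g).\label{elliptic}
\end{gather}

Apart from textbook analysis, we quote only two classical facts about the
collision operator. Let $\FP_1$ and $\FP_2$ be the orthogonal projections of
$L^2_v$ onto $\operatorname{span}\{\sm,v_i\sm,|v|^2\sm\}$ and onto
$\operatorname{span}\{\sm\}$. First, the conservation laws give
$\FP_1\Ga(u,u)=0$. Second, $L_i$ is symmetric, $L_i\FP_i=0$, and
\begin{equation}\label{coercive}
\langle L_iu,u\rangle\ge\la|u-\FP_iu|_\si^2,\qquad i=1,2;
\end{equation}
see \cite[Lemma 5]{G02} and \cite[Lemma 2.1]{W}.

The positive constants $C$, $\la$ and those implied by $\lesssim$ and
$\approx$ may depend on the number of derivatives and on the weights. They do
not depend on $T$ or on the small number $\de\in(0,1]$ in the assumption
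\begin{equation}\label{small}
\CE_{3;3}(f(t))\le\de^2,\qquad 0\le t\le T .
\end{equation}
We decrease $\de$ finitely many times, and it remains an absolute constant.
By the Sobolev inequality, \eqref{small} implies
\begin{equation}\label{sup}
\|\phi\|_\infty+\sup_x|\bv^2f|_2\lesssim\de .
\end{equation}

\subsection{Main Theorem}
The result to be proved is the following.

\begin{theorem}[Strain and Zhu \cite{SZ}]\label{main}
Let $\ell>5$. There is $M>0$ with the following property. If
$\mu+\sm f_{0,\pm}\ge0$ and
\[
\CE_{3;\ell}(f_0)+\|f_0\|_{Z_1}^2\le M,\qquad Z_1=L^2_v(L^1_x),
\]
then \eqref{eq} has a unique global solution, and $\mu+\sm f_\pm\ge0$.

(1) With $\varepsilon=\frac58(\ell-\frac52)^{-1}$, this solution satisfies
\begin{gather}
\CE_{3;3}(f(t))\le C_\ell(1+t)^{-\frac32}
\Big(\CE_{3;3+\frac35(\ell-\frac52)}(f_0)+\|f_0\|_{Z_1}^2\Big),
\label{decay1}\\
\|\pa_t\phi(t)\|_\infty+\|\na_x\phi(t)\|_\infty
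\le C_\ell(1+t)^{-\frac54+\varepsilon}
\Big(\sqrt{\CE_{3;\ell}(f_0)}+\|f_0\|_{Z_1}\Big).\label{decay2}
\end{gather}

(2) For $l\ge\ell$ and $l\ge m\ge3$ there is a continuous increasing function
$P_{m,l}$, vanishing at $0$, such that $\CE_{m;l}(f_0)<\infty$ implies
\begin{equation}\label{high}
\sup_{t\ge0}\CE_{m;l}(f(t))+\int_0^\infty\big(\CD_{m;l}(f)+\|E\|_2^2\big)dt
\le P_{m,l}(\CE_{m;l}(f_0)).
\end{equation}
\end{theorem}

\begin{remark}
The integrand in \eqref{high} contains the full dissipation of \cite{G12},
and it also dominates the functional $\tilde\CD_{m;l}$ of \cite{SZ}. The
perturbation equation in the arXiv version of \cite{SZ} is printed with the
coefficients belonging to $\mu=e^{-|v|^2}$. That choice of Maxwellian changes
only numerical constants below.
\end{remark}

\begin{remark}
The proof gives somewhat more. Existence needs only
$\CE_{3;3}(f_0)\le M_0$ for an absolute constant $M_0$, and the $Z_1$ norm
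need not be small. The weight index on the right of \eqref{decay1} can be
lowered to $27/8$. The rate in \eqref{decay2} can be replaced by
$(1+t)^{-4\ell/3}$; a still faster rate is in \cite{W}.
\end{remark}

Section \ref{sec:local} contains the weighted estimate and the local theory.
Section \ref{sec:L2} contains the transport lemma and the estimates of order
zero. In Section \ref{sec:energy} we pass to all orders, and in Section
\ref{sec:proof} we finish the proof. Appendix \ref{app} records an elementary
differential inequality.

\section{Local in time solutions}\label{sec:local}

We begin with the collision operator.

\begin{lemma}\label{kernel}
For functions $G,u$ and vector fields $\Psi,V$ on $\R^3_v$,
\begin{align*}
\Big|\int\Psi\cdot(\Phi*G)V\,dv\Big|
&\lesssim|\bv^7G|_2\,\big|\an{\Psi}\big|_2\,\big|\an{V}\big|_2,\\
\Big|\int\Psi\cdot(\dv\Phi*G)\,u\,dv\Big|
&\lesssim|\bv^7G|_2\,\big|\an{\Psi}\big|_2\,|u|_\si .
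\end{align*}
\end{lemma}

\begin{proof}
Let $z=v-v_*$, so that $\bv\lesssim\langle z\rangle\langle v_*\rangle$. We
have $\xi\cdot\Phi(z)\xi'=|z|^{-3}(z\times\xi)\cdot(z\times\xi')$ and
\[
\langle z\rangle\frac{|z\times\xi|}{|z|}
\le|\xi|+|v\times\xi|+|v_*||\xi|
\lesssim\langle v_*\rangle\bv^{3/2}\an{\xi}.
\]
Therefore
$|\xi\cdot\Phi(z)\xi'|\lesssim
\langle z\rangle|z|^{-1}\langle v_*\rangle^5\an{\xi}\an{\xi'}$.
The first bound follows, because $\langle z\rangle|z|^{-1}\in L^\infty+L^2$
and $|\bv^5G|_1+|\bv^5G|_2\lesssim|\bv^7G|_2$.

Next,
$|z|^{-2}\lesssim\langle v_*\rangle^3
(\bv^{-2}+\bv^{-3}|z|^{-2}\mathbf 1_{|z|\le1})$,
and $|z|^{-2}\mathbf 1_{|z|\le1}\in L^{6/5}$. By Young's inequality,
\[
|\dv\Phi*G|\le\bv^{-2}b_1+\bv^{-3}b_2,\qquad
|b_1|_\infty+|b_2|_3\lesssim|\bv^7G|_2 .
\]
Since $|\Psi|\le\bv^{3/2}\an{\Psi}$, the second integral is at most
\[
\big|\an{\Psi}\big|_2
\big(|b_1|_\infty|\bv^{-1/2}u|_2+|b_2|_3|\bv^{-3/2}u|_6\big).
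\]
We conclude by \eqref{norms} and $H^1\subset L^6$.
\end{proof}

\begin{proposition}\label{collision}
Let $w=\bv^s$ and $|\ga|=n$. Then
\begin{gather}
|w\Ga(p,u)|_*\lesssim|\mu^{1/4}p|_2|wu|_\si,\label{ga1}\\
\big|w\{\pa^\ga\Ga(p,u)-\Ga(p,\pa^\ga u)\}\big|_*
\lesssim\sum_{i+j\le n,\ j<n}|\mu^{1/4}\na^ip|_2|w\na^ju|_\si .\label{ga2}
\end{gather}
There is $\de_0>0$, independent of $s$, such that $|p|_2\le\de_0$ implies
\begin{equation}\label{ga3}
-\langle\Ga(2\sm+p,u),w^2u\rangle\ge\la|wu|_\si^2-C|\mu^{1/4}u|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $U=wu$ and $r=\na w/w$. By \eqref{Gamma},
\begin{equation}\label{weak}
\langle w\Ga(p,u),\psi\rangle=-\int(\na_v+\tfrac v2+r)\psi\cdot
\{(\Phi*G)(\tn-r)U-(\dv\Phi*G)U\}\,dv .
\end{equation}
We have $|\an{X\psi}|_2\lesssim|\psi|_\si$ whenever $X$ is $\na_v$, or
multiplication by $v$, by $r$ or by a constant vector. So Lemma \ref{kernel}
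gives \eqref{ga1}.

The commutator of $\pa_{v_i}$ with $\tn$ is a constant vector. By the Leibniz
rule, the difference in \eqref{ga2} is thus a linear combination of terms
\[
X\cdot\{(\Phi*\pa^{\ga_1}G)\,Y\pa^{\ga_2}u\},\qquad
X\cdot\{(\dv\Phi*\pa^{\ga_1}G)\,\pa^{\ga_2}u\}.
\]
Here $|\ga_1|+|\ga_2|\le n$, $|\ga_2|<n$, and each of $X,Y$ is $\tn$ or a
constant vector. The argument for \eqref{ga1} applies to each term and gives
\eqref{ga2}.

For \eqref{ga3}, use \eqref{weak} with $\psi=U$ and with $2\sm+p$ in place of
$p$. The terms without $r$ contribute
\[
\langle L_2U,U\rangle-\langle\Ga(p,U),U\rangle
\ge(\la-C\de_0)|U|_\si^2-C\langle U,\sm\rangle^2 .
\]
This follows from \eqref{coercive} and from \eqref{ga1} with $s=0$, so the
constants are absolute. This fixes $\de_0$. By Lemma \ref{kernel}, the terms
with $r$ are at most $C_s|U|_\si|\bv^{-5/2}U|_2$. Finally,
$|\langle U,\sm\rangle|\lesssim|\mu^{1/4}u|_2$, and
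$|\bv^{-5/2}U|_2\le\eta|U|_\si+C_{s,\eta}|\mu^{1/4}u|_2$ for every $\eta>0$.
\end{proof}

By \eqref{ga1}, \eqref{ga2} and \eqref{elliptic}, the source in \eqref{eq} is
of lower order:
\begin{equation}\label{source}
\CD_n^*(S(f))\lesssim\CK_n(f)+\|E\|_2^2 .
\end{equation}

In the next two statements $f$ is any pair satisfying \eqref{small}, not
necessarily a solution, and $u$ is any regular pair. We write $\CA=\CA^f$,
$\CT=\CT^f$ and
\[
\CM_n=1+\CE_{n;n}(f),\qquad
H_n=\sum_\pm\sum_{|\ga|=n}\iint e^{\pm\phi}w_n^2|\pa^\ga u_\pm|^2\,dx\,dv .
\]
Note that $e^{\pm\phi}\approx1$, and that $\CM_n\le2$ for $n\le3$.

\begin{lemma}\label{commutator}
For $1\le n\le l$,
\[
\sum_{|\ga|=n}\|w_n[\pa^\ga,\CA]u\|_*^2
+\sum_{|\ga|=n-1}\|w_n\pa^\ga\CA u\|_*^2\lesssim\CM_n\CD_{n-1}(u).
\]
\end{lemma}

\begin{proof}
Since $w_{n-1}=\bv^2w_n$, \eqref{norms} gives
$|w_n\tn y|_*+|w_ny|_*\lesssim|w_{n-1}y|_\si$. Together with \eqref{ga1} and
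\eqref{ga2}, this bounds the norm $|\cdot|_*$ of each term, at a fixed $x$, by
\[
C\sum_{i+j\le n,\ j<n}\big(1+|\na^ih|_2+|\na_x^iE|\big)\,|w_{n-1}\na^ju|_\si .
\]
Let $N=\max\{n,3\}$. The square of the $H^{N-i}_x$ norm of
$(\na^ih,\na_x^iE)$ is at most $C\CM_n$. The square of the $H^{n-1-j}_x$ norm
of $w_{n-1}\na^ju$, with values in the $\si$ space, is at most
$C\CD_{n-1}(u)$. The two Sobolev indices are non-negative integers with sum at
least $N-1\ge2$. So the product is bounded in $L^2_x$, by
$H^2\subset L^\infty$ or by $H^1\subset L^4$.
\end{proof}

\begin{proposition}\label{linear}
For $0\le n\le l$,
\begin{equation}\label{lin}
\frac d{dt}H_n+\la\CD_n(u)\lesssim
\theta H_n+\CK_n(u)+\CD_n^*(\CT u)+\CM_n\CD_{n-1}(u).
\end{equation}
\end{proposition}

\begin{proof}
Let $|\ga|=n$, $z=\pa^\ga u_\pm$ and $W=e^{\pm\phi}w_n^2$. We pair $Wz$ with
the corresponding component of
\[
\CT\pa^\ga u=\pa^\ga\CT u-[\pa^\ga,\CA]u-[\pa^\ga,v\cdot\na_x]u .
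\]
Since $v\cdot\na_x\phi+E\cdot v=0$, integration by parts gives Guo's identity
\[
\big((\pa_t+v\cdot\na_x\pm E\cdot\tn)z,Wz\big)
=\frac12\frac d{dt}(z,Wz)
\mp\Big(\Big\{\frac{\pa_t\phi}2+E\cdot\frac{\na w_n}{w_n}\Big\}z,Wz\Big).
\]
The last term is $O(\theta H_n)$. By \eqref{sup} and \eqref{ga3}, the
collision term on the left is at least $\la\|w_nz\|_\si^2-C\CK_n(u)$. By
Lemma \ref{commutator}, the first two terms on the right contribute at most
\[
C\big(\CD_n^*(\CT u)+\CM_n\CD_{n-1}(u)\big)^{1/2}\CD_n(u)^{1/2}.
\]
The last commutator is a sum of terms $\pa_{x_i}y$, where $y$ is a derivative
of $u_\pm$ of order $n-1$ with $\pa_{v_i}y=z$. For these,
\[
|(\pa_{x_i}y,Wz)|\lesssim
\|\bv^{-1/2}w_n\pa_{x_i}y\|_2\|\bv^{-3/2}w_{n-1}\pa_{v_i}y\|_2
\lesssim\big(\CD_n(u)\CD_{n-1}(u)\big)^{1/2}.
\]
Sum over $\ga$ and $\pm$, add $\la\CD_{n-1}(u)$ to both sides, and use
Cauchy's inequality.
\end{proof}

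\begin{lemma}\label{unique}
Let $f$ and $f'$ be solutions on $[0,T]$, and let $f$ satisfy \eqref{small}.
Then $\CE_{0;0}(f'-f)(t)\le C'\CE_{0;0}(f'-f)(0)$, where $C'$ depends only on
$T$ and on $\sup_t\CE_{3;3}(f')$.
\end{lemma}

\begin{proof}
The difference $u=f'-f$ satisfies
\[
(\CT^fu)_\pm=S_\pm(u)\mp(E'-E)\cdot\tn f'_\pm+\Ga(u_++u_-,f'_\pm).
\]
We have $\sup_x(|\bv^{3/2}f'|_2^2+|f'|_\si^2)\lesssim\CE_{3;3}(f')$. Hence
\eqref{norms}, \eqref{ga1} and \eqref{source} give
$\|\CT^fu\|_*^2\le C'\CE_{0;0}(u)$. The case $n=l=0$ of \eqref{lin} does not
differentiate the equation, so it is valid for $u$. Combine it with
\eqref{field} and Gronwall's inequality.
\end{proof}

\begin{theorem}\label{local}
There is $M_1=M_1(\de)>0$ with the following property. If $f_0$ is regular,
$\mu+\sm f_{0,\pm}\ge0$ and $\CE_{3;3}(f_0)\le M_1$, then \eqref{eq} has a
regular solution on $[0,1]$ which satisfies \eqref{small} and $F_\pm\ge0$.
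\end{theorem}

\begin{proof}
Fix $\ep>0$. Put $f^\ep(t)=f_0$ for $t\le0$ and $\bar f(t)=f^\ep(t-\ep)$. On
successive intervals of length $\ep$, and as long as $\bar f$ satisfies
\eqref{small}, we solve the linear equation $\CT^{\bar f}f^\ep=S(\bar f)$.
With $\bar F=\bar F_++\bar F_-$, it is the same as
\begin{equation}\label{delay}
(\pa_t+v\cdot\na_x\pm\bar E\cdot\na_v)F^\ep_\pm=Q(\bar F,F^\ep_\pm)
=(\Phi*\bar F):\na_v^2F^\ep_\pm+8\pi\bar FF^\ep_\pm .
\end{equation}

\emph{Step 1. The linear problem.}
Assume inductively that $\bar F\ge0$, so that $\Phi*\bar F\ge0$. In the terms
$v\cdot\na_x$ and $\bar E\cdot v/2$ of $\CT^{\bar f}$, replace $v$ by
$v^\kappa=v/\langle\kappa v\rangle$, and then add $-\kappa\Delta_{x,v}$. The
new operator is uniformly parabolic. Its coefficients are bounded with all
their $(x,v)$ derivatives, because for Schwartz $G$ we have
$(\Phi*G)v=\Phi*(vG)=O(\bv^{-1})$ and $\dv\Phi*G=O(\bv^{-2})$. So the
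modified problem has a regular solution.

The proof of \eqref{lin} applies to it uniformly in $\kappa\le1$. Indeed
$v^\kappa\cdot\na_x\bar\phi+\bar E\cdot v^\kappa=0$, $|v^\kappa|\le|v|$, and
the derivatives of $v^\kappa$ are uniformly bounded. The viscosity and the
transport commutator add at most $C\sum_{k\le n}H_k$ to the right side.
Induction on $n$ and Gronwall's inequality bound every norm, and
$\kappa\to0$ gives a regular $f^\ep$. The maximum principle for \eqref{delay}
gives $F^\ep_\pm\ge0$. Integrating \eqref{delay} in $v$ gives the continuity
equation. Hence $E^\ep\in L^2$, and \eqref{field} holds for $f^\ep$.

\emph{Step 2. Uniform bounds.}
Let $y_n(t)=\sup_{s\le t}\CE_{n;l}(f^\ep(s))+\int_0^t\CD_n(f^\ep)\,ds$ and
$y_{-1}=0$. By \eqref{lin}, \eqref{source} and \eqref{field},
\[
y_n(t)\lesssim\CE_{n;l}(f_0)+y_{n-1}(t)
+\int_0^t\big\{y_n+\CE_{n;n}(\bar f)\,\CD_{n-1}(f^\ep)\big\}ds .
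\]
For $n\le3$ the integral of the last term is at most $y_{n-1}(t)$. Hence
$y_3(t)\le C_l\CE_{3;l}(f_0)$ for $t\le1$. Take $l=3$ and $M_1=\de^2/C_3$.
Then \eqref{small} passes from each interval to the next, and the
construction reaches $t=1$. For $n\ge4$ we use $\CE_{n;n}(\bar f)\le y_n$.
Gronwall's inequality and induction on $n$ then bound $y_n(1)$ uniformly in
$\ep$, for every $l\ge n$.

The equations now bound $\pa_tf^\ep$ and $\pa_tE^\ep$ as well. By the
Arzel\`a-Ascoli theorem, a subsequence of $(f^\ep,E^\ep)$ converges uniformly
in $t$ and locally in $x$, with all derivatives and velocity weights. The
delayed functions have the same limit, which therefore solves \eqref{eq}.
\end{proof}

\section{Decay theory in \texorpdfstring{$L^2$}{L2}}\label{sec:L2}

\subsection{A transport lemma}
The following inequality takes the place of the moment system.

\begin{lemma}\label{transport}
For each $\eta>0$ there is a quadratic form $I$ with
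$|I(y)|\le C_\eta\|y\|_2\|\na_xy\|_2$ such that every regular $y(t,x,v)$
satisfies
\[
\frac d{dt}I(y)+\|\mu^{1/4}\na_xy\|_2^2
\le\eta\|\na_xy\|_\si^2+C_\eta\|(\pa_t+v\cdot\na_x)y\|_*^2 .
\]
\end{lemma}

\begin{proof}
Let $U=\mu^{1/4}y$ and $R=(\pa_t+v\cdot\na_x)U$. Write
$U^i(t,x,v)=U(t,x,v+\ep e_i)$, and define $R^i$ in the same way. Then
$(\pa_t+v\cdot\na_x)U^i=R^i-\ep\,\pa_{x_i}U^i$, so
\[
\frac d{dt}(U^i,\pa_{x_i}U)+\ep(\pa_{x_i}U^i,\pa_{x_i}U)
=(R^i,\pa_{x_i}U)-(\pa_{x_i}U^i,R).
\]
Translation is an isometry, so
\begin{align*}
(\pa_{x_i}U^i,\pa_{x_i}U)
&=\|\pa_{x_i}U\|_2^2-\tfrac12\|\pa_{x_i}(U^i-U)\|_2^2\\
&\ge\|\pa_{x_i}U\|_2^2-\tfrac12\ep^2\|\na_v\pa_{x_i}U\|_2^2 .
\end{align*}
By \eqref{norms} and duality, $|\mu^{1/4}z|_{H^1}\lesssim|z|_\si$ and
$|\mu^{1/4}z|_{H^{-1}}\lesssim|z|_*$. Therefore
$I(y)=\ep^{-1}\sum_i(U^i,\pa_{x_i}U)$ satisfies
\[
\frac d{dt}I(y)+\|\na_xU\|_2^2\le C\ep^2\|\na_xy\|_\si^2
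+C\ep^{-1}\|(\pa_t+v\cdot\na_x)y\|_*\|\na_xy\|_\si .
\]
Choose $\ep$ small and apply Cauchy's inequality.
\end{proof}

From here through Lemma \ref{optimal}, $f$ is a regular solution on $[0,T]$
which satisfies \eqref{small}.

\subsection{The difference of the two species}
Let $\fd_g=\|g\|_\si^2+\|E\|_2^2$.

\begin{lemma}\label{difference}
There is a functional $\zeta_g\approx\|g\|_2^2+\|E\|_2^2$ with
$\frac d{dt}\zeta_g+\la\fd_g\le0$. For $l\ge3$ and
$B_l=\sup_{[0,T]}\CE_{3;l}(f)$,
\begin{equation}\label{fast}
\zeta_g(t)\lesssim B_l(1+t)^{-4l},\qquad
\theta(t)\lesssim\|g\|_2+\|\na_xg\|_2\lesssim\sqrt{B_l}\,(1+t)^{-4l/3}.
\end{equation}
In particular $\int_0^T\theta\,dt\lesssim\de$.
\end{lemma}

\begin{proof}
Let $N_g$ be the right side of \eqref{eqg}, and let $g^\perp=g-\rho\sm$. By
\eqref{ga1}, \eqref{norms} and \eqref{sup}, we have
$\|N_g\|_*^2\lesssim\de^2\fd_g$. Pair \eqref{eqg} with $g$, and use
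\eqref{field} and \eqref{coercive}:
\[
\frac d{dt}\Big(\frac12\|g\|_2^2+\|E\|_2^2\Big)+\la\|g^\perp\|_\si^2
\lesssim\de\fd_g .
\]
Pairing \eqref{eqg} with $v\sm$ gives
\[
\pa_tJ+\na_x\rho-2E=-\na_x\cdot\langle g^\perp,v\otimes v\sm\rangle
+\langle N_g-L_2g^\perp,v\sm\rangle .
\]
We pair this with $-E$. We have $-(\na_x\rho,E)=\|\rho\|_2^2=\|\na_xE\|_2^2$
and $\|\pa_tE\|_2\le\|J\|_2\lesssim\|g^\perp\|_\si$. Also
$\|L_2g^\perp\|_*\lesssim\|g^\perp\|_\si$ by \eqref{ga1}. Hence
\[
-\frac d{dt}(J,E)+\frac12\|\rho\|_2^2+\|E\|_2^2
\lesssim\|g^\perp\|_\si^2+\de^2\fd_g .
\]
The first claim follows for $\zeta_g=\frac12\|g\|_2^2+\|E\|_2^2-\kappa(J,E)$,
if first $\kappa$ and then $\de$ is small.

For $s>0$ and $0<\tau\le1$ we have
\begin{equation}\label{split}
\tau\le\bv^{-1}+\tau^{1+s}\bv^s ,
\end{equation}
as one sees by comparing $\tau\bv$ with $1$. With $s=4l$ this gives
$\tau\zeta_g\lesssim\fd_g+\tau^{1+4l}B_l$, and Lemma \ref{ode} gives the
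decay of $\zeta_g$. The rest follows from \eqref{field} and
$\|\na_xg\|_2\lesssim\|g\|_2^{2/3}\|\na_x^3g\|_2^{1/3}$.
\end{proof}

\subsection{The sum of the two species}
Let $k$ be the Fourier variable dual to $x$, and let $\Pi$ be $\FP_1$
followed by the Fourier cutoff to $|k|\le1$. A function $z$ in the range of
$\Pi$ is a combination of five fixed Schwartz functions of $v$, whose
coefficients have frequencies in the unit ball. Since $|k|^{-1}$ is square
integrable on that ball, for all $s$ and $\ga$ we have
\begin{equation}\label{bernstein}
\|\bv^s\pa^\ga z\|_2\lesssim\|z\|_2,\qquad
\sup_x|\bv^s\pa^\ga z|_2\lesssim\|\na_xz\|_2 .
\end{equation}
The basic dissipation is
\[
\fd=\fd_g+\|h-\Pi h\|_\si^2+\|\na_x\Pi h\|_2^2 .
\]

\begin{lemma}\label{sum}
There is a functional $\zeta\approx\|f\|_2^2+\|E\|_2^2$ with
$\frac d{dt}\zeta+\la\fd\le0$.
\end{lemma}

\begin{proof}
Let $h^\perp=h-\FP_1h$, so that $\|h^\perp\|_\si^2\lesssim\fd$. By
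\eqref{ga1}, \eqref{norms}, \eqref{sup} and \eqref{bernstein},
\begin{equation}\label{Nh}
\begin{aligned}
\|\Ga(h,h)\|_*&\lesssim\sup_x|h|_2\,\|h-\Pi h\|_\si
+\|h\|_2\sup_x|\Pi h|_\si\lesssim\de\sqrt\fd,\\
\|E\cdot\tn g\|_*&\lesssim\|E\|_2\sup_x|\bv^{3/2}g|_2\lesssim\de\sqrt\fd,\\
|(E\cdot\tn g,h)|&\lesssim\|E\|_2\|g\|_\si\sup_x|\bv^{3/2}h|_2\lesssim\de\fd .
\end{aligned}
\end{equation}
Since $(\Ga(h,h),h)=(\Ga(h,h),h^\perp)$, pairing \eqref{eqh} with $h$ gives
\[
\frac d{dt}\|h\|_2^2+\la\|h^\perp\|_\si^2\lesssim\de\fd .
\]
Now let $y=(1-\Delta_x)^{-1/2}h$. From \eqref{eqh}, $L_1h=L_1h^\perp$ and
\eqref{Nh} we get
$\|(\pa_t+v\cdot\na_x)y\|_*\lesssim\|h^\perp\|_\si+\de\sqrt\fd$. Splitting
off $\FP_1y$, we also get
$\|\na_xy\|_\si\lesssim\|\mu^{1/4}\na_xy\|_2+\|h^\perp\|_\si$. Lemma
\ref{transport} with a small $\eta$ therefore yields
\[
\frac d{dt}I(y)+\la\|\na_xy\|_\si^2\lesssim\|h^\perp\|_\si^2+\de^2\fd,
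\qquad|I(y)|\lesssim\|h\|_2^2 .
\]
By Plancherel's theorem,
$\fd\lesssim\fd_g+\|h^\perp\|_\si^2+\|\na_xy\|_\si^2$. Take
$\zeta=\zeta_g+\|h\|_2^2+\kappa I(y)$, with first $\kappa$ and then $\de$
small.
\end{proof}

\section{Non-linear energy inequalities}\label{sec:energy}

We now apply Proposition \ref{linear} to
\[
u_\pm=f_\pm-q,\qquad q=\tfrac12\Pi h .
\]
The pair $u$ has sum $h-\Pi h$ and difference $g$. So it has the same field
as $f$, and $\CK_0(u)\lesssim\fd$. From now on $H_n$ refers to this $u$. By
\eqref{bernstein},
\begin{equation}\label{equiv}
\CE_{m;l}(f)\approx\zeta+\sum_{n\le m}H_n,\qquad
\CD_m(f)\lesssim\CD_m(u)+\|f\|_2^2 .
\end{equation}

\begin{lemma}\label{sourceu}
For $0\le n\le l$ we have $\CD_n^*(\CT u)\lesssim\CK_n(u)+\CM_n\fd$.
\end{lemma}

\begin{proof}
We have $S_\pm(f)=S_\pm(u)+2\Ga(q,\sm)$ and $L_1q=0$. Hence \eqref{eq} gives
\[
(\CT u)_\pm=S_\pm(u)+\{\Ga(h,q)\mp E\cdot\tn q\}-(\pa_t+v\cdot\na_x)q .
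\]
The first term is bounded by \eqref{source}. In the second, put the
derivatives of $h$ and $E$ in $L^2_x$ and those of $q$ in $L^\infty_x$. By
\eqref{ga1}, \eqref{ga2} and \eqref{bernstein}, it contributes at most
$C\CM_n\|\na_xq\|_2^2$. By \eqref{bernstein}, the third contributes at most
$C(\|\pa_tq\|_2^2+\|\na_xq\|_2^2)$. Finally, applying $\Pi$ to \eqref{eqh}
gives
\[
-2\pa_tq=\Pi\big(v\cdot\na_x(h-\Pi h)\big)+\Pi(v\cdot\na_x\Pi h)
+\Pi(E\cdot\tn g).
\]
So $\|\pa_tq\|_2^2\lesssim\fd$, by \eqref{Nh} and the definition of $\fd$.
\end{proof}

The next inequality controls each order by the one below it.

\begin{proposition}\label{ladder}
For $0\le n\le l$ there are functionals $I_n$, with $I_0=0$ and
$|I_n|\lesssim\sqrt{H_nH_{n-1}}$ for $n\ge1$, such that
\begin{equation}\label{step}
\frac d{dt}(H_n+I_n)+\la\CD_n(u)\lesssim
\theta H_n+\CM_n\big(\fd+\CD_{n-1}(u)\big).
\end{equation}
\end{proposition}

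\begin{proof}
By Proposition \ref{linear} and Lemma \ref{sourceu}, \eqref{step} holds
without $I_n$ if we add $\CK_n(u)$ to the right side. This settles the case
$n=0$. Let $n\ge1$. The $\si$ norm controls one velocity derivative, so
\[
\CK_n(u)\lesssim\CD_{n-1}(u)
+\sum_{|\alpha|=n-1}\|\mu^{1/4}\na_x\pa_x^\alpha u\|_2^2 .
\]
Apply Lemma \ref{transport} to the components of $y=\pa_x^\alpha u$. We have
$\|\na_xy\|_\si^2\lesssim\CD_n(u)$ and
$(\pa_t+v\cdot\na_x)y=\pa_x^\alpha\CT u-\pa_x^\alpha\CA u$. We estimate these
two terms by Lemma \ref{sourceu} at order $n-1$ and by Lemma
\ref{commutator}, using $w_n\ge1$ and $\CK_{n-1}\lesssim\CD_{n-1}$. This gives
\[
\frac d{dt}\sum_{|\alpha|=n-1}I(\pa_x^\alpha u)+\la\CK_n(u)
\le C\eta\,\CD_n(u)+C_\eta\CM_n\big(\fd+\CD_{n-1}(u)\big),
\]
with $\la$ and $C$ independent of $\eta$. Add a multiple of this inequality
large enough to cancel $\CK_n(u)$, and then choose $\eta$ small.
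\end{proof}

\begin{proposition}\label{bounds}
For $l\ge3$ there is a functional $\zeta_l\approx\CE_{3;l}(f)$ with
\begin{equation}\label{lyapunov}
\frac d{dt}\zeta_l+\la\big(\fd+\CD_{3;l}(u)\big)\le C\theta\zeta_l .
\end{equation}
For $l\ge m\ge3$ and $t\le T$,
\begin{equation}\label{ym}
Y_m(t):=\sup_{s\le t}\CE_{m;l}(f(s))+\int_0^t\big(\fd+\CD_{m;l}(u)\big)ds
\le p_{m,l}(\CE_{m;l}(f_0)).
\end{equation}
Here $p_{m,l}$ is continuous, increasing, zero at $0$ and independent of $T$,
and $p_{3,l}$ is linear.
\end{proposition}

\begin{proof}
Let $\zeta_l=\zeta+\sum_{n=0}^3\kappa^{n+1}(H_n+I_n)$, with $\kappa=\kappa(l)$
small. We have
$\kappa^{n+1}|I_n|\lesssim\sqrt\kappa\,(\kappa^{n+1}H_n+\kappa^nH_{n-1})$, so
\eqref{equiv} gives $\zeta_l\approx\CE_{3;l}(f)$. Recall that $\CM_n\le2$ for
$n\le3$. The error $C\kappa^{n+1}(\fd+\CD_{n-1}(u))$ from \eqref{step} is
absorbed by $\la\fd$ from Lemma \ref{sum} and by $\la\kappa^n\CD_{n-1}(u)$
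from the previous order. This proves \eqref{lyapunov}. Since
$\int_0^T\theta\,dt\lesssim1$, the case $m=3$ of \eqref{ym} follows.

For $m\ge4$, integrate \eqref{step} with $n=m$. Use \eqref{equiv},
$H_m+I_m\ge\frac12H_m-CH_{m-1}$ and $\CM_m\le1+Y_m$. We obtain
\[
Y_m(t)\lesssim\CE_{m;l}(f_0)+Y_{m-1}(T)
+\int_0^t\big(\theta+\fd+\CD_{m-1}(u)\big)Y_m\,ds .
\]
Gronwall's inequality gives \eqref{ym} with
$p_{m,l}(r)=C(r+p_{m-1,l}(r))e^{Cp_{m-1,l}(r)}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The $Z_1$ norm enters only through the following lemma.

\begin{lemma}\label{optimal}
For $0\le t\le T$,
\begin{equation}\label{opt}
\CE_{3;3}(f(t))\lesssim(1+t)^{-3/2}
\big(\CE_{3;27/8}(f_0)+\|f_0\|_{Z_1}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\CE_{3;27/8}(f_0)+\|f_0\|_{Z_1}^2$ and
$X=\sup_{[0,T]}(1+t)^{3/2}\CE_{3;3}(f(t))$. Take the Fourier transform of
\eqref{eqh} in $x$, pair with $\hat h$ in $L^2_v$, and take real parts. For
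almost every $k$,
\[
\frac12\pa_t|\hat h|_2^2+\la|\widehat{h^\perp}|_\si^2
\le|\widehat{h^\perp}|_\si\int|\Ga(h,h)|_*\,dx
+|\hat h|_2\int|E\cdot\tn g|_2\,dx .
\]
By \eqref{ga1}, the first integral is at most
$C\|h\|_2\|h\|_\si\lesssim\CE_{3;3}(f)$. By \eqref{fast} and \eqref{ym}, the
second is at most $\|E\|_2\|\tn g\|_2\lesssim\sqrt B(1+t)^{-6}$. Also
$|\hat h(0,k)|_2\lesssim\|f_0\|_{Z_1}$. Hence, uniformly in $k$ and $t\le T$,
\begin{equation}\label{fourier}
|\hat h(t,k)|_2^2\lesssim B+\int_0^T\CE_{3;3}(f)^2\,ds\lesssim B+\de^2X .
\end{equation}

Let $0<\tau\le1$. Splitting the frequencies at $|k|^2=\tau$ and using
\eqref{fourier}, we get
\[
\tau\|q\|_2^2\lesssim\|\na_xq\|_2^2+\tau^{5/2}(B+\de^2X).
\]
By \eqref{split} with $s=3/2$,
\[
\tau\CE_{3;3}(u)\lesssim\fd+\CD_{3;3}(u)+\tau^{5/2}\CE_{3;27/8}(u),
\]
and $\CE_{3;27/8}(u)\lesssim B$ by \eqref{bernstein} and \eqref{ym}. Now
$\zeta_3\lesssim\CE_{3;3}(u)+\|q\|_2^2$. So by \eqref{lyapunov}, the function
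$y=\zeta_3\exp(-C\int_0^t\theta)\approx\CE_{3;3}(f)$ satisfies
\[
y'+\la\tau y\lesssim\tau^{5/2}(B+\de^2X).
\]
Lemma \ref{ode} gives $X\le C(B+\de^2X)$ with an absolute constant $C$. Since
$X$ is finite, the claim follows for small $\de$.
\end{proof}

This was the last restriction on $\de$, which is now fixed.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Regular data.}
Choose $0<M_0\le\min\{1,M_1\}$ with $p_{3,3}(M_0)\le M_1$. Let $f_0$ be
regular, with $F_{0,\pm}\ge0$ and $\CE_{3;3}(f_0)\le M_0$. Theorem
\ref{local} gives a regular solution on $[0,1]$ satisfying \eqref{small}.
Whenever such a solution exists on $[0,T]$, \eqref{ym} gives
$\CE_{3;3}(f(T))\le M_1$, and Theorem \ref{local} extends it to $[0,T+1]$. So
the solution is global, $F_\pm\ge0$, and \eqref{opt} holds for all $t$. By
\eqref{fast} and \eqref{ym},
\begin{equation}\label{final1}
\theta(t)\lesssim\|g\|_2+\|\na_xg\|_2
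\lesssim(1+t)^{-4l/3}\sqrt{\CE_{3;l}(f_0)},\qquad l\ge3 .
\end{equation}
Suppose also that $\CE_{3;27/8}(f_0)+\|f_0\|_{Z_1}^2\le1$. Interpolating
between \eqref{ym} and \eqref{opt} gives
$\|f(t)\|_2^2\lesssim\CE_{3;3}(f_0)^{1/4}(1+t)^{-9/8}$, which is integrable.
By \eqref{equiv} and \eqref{ym}, the bound \eqref{high} then holds with
$P_{m,l}(r)=C(p_{m,l}(r)+r^{1/4})$.

\emph{Step 2. General data.}
Take $M=M_0/2$, and let $f_0$ be as in the theorem. Put $f_0^\ep=R_\ep f_0$,
where, by Mehler's formula,
\[
R_\ep=e^{\ep(\Delta_x+\Delta_v-|v|^2/4+3/2)}
=e^{3\ep/2}e^{\ep\Delta_x}e^{-a|v|^2}e^{b\Delta_v}e^{-a|v|^2},
\]
with $a=\frac14\tanh\frac\ep2$ and $b=\sinh\ep$. The velocity part of $R_\ep$
is a symmetric contraction of $L^2_v$ which preserves positivity and fixes
$\sm$. Therefore
\[
\sm+f^\ep_{0,\pm}\ge0,\qquad E_0^\ep=e^{\ep\Delta_x}E_0,\qquad
\|f_0^\ep\|_{Z_1}\le\|f_0\|_{Z_1}.
\]
The product formula shows that $f_0^\ep$ is regular. Each of its factors
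tends strongly to the identity in our weighted Sobolev norms. So
$\CE_{m;l}(f_0^\ep-f_0)\to0$ whenever $\CE_{m;l}(f_0)<\infty$.

Step 1 thus applies to $f_0^\ep$ for small $\ep$. By Lemma \ref{unique}, the
solutions $f^\ep$ and their fields converge in $C([0,T];L^2)$ for every $T$.
By \eqref{small} and interpolation, $f^\ep$ also converges in
$C([0,T];H^2_{x,v})$. In view of \eqref{ga1}, the limit $f$ solves
\eqref{eq}, and $F_\pm\ge0$. The bounds \eqref{small}, \eqref{opt},
\eqref{final1} and \eqref{high} pass to $f$ by weak lower semicontinuity.
Lemma \ref{unique} gives uniqueness.

Finally, \eqref{opt} implies \eqref{decay1} because
$\frac{27}8<3+\frac35(\ell-\frac52)$. The bound \eqref{final1} with $l=\ell$
implies \eqref{decay2} because $\frac43\ell>\frac54$.
\end{proof}

\appendix
\section{Time decay from a differential inequality}\label{app}

\begin{lemma}\label{ode}
Let $s,\la>0$. Suppose that $y\ge0$, $y(0)\le B$, and
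$y'+\la\tau y\le\tau^{1+s}B$ on $[0,T]$ for every $\tau\in(0,1]$. Then
$y(t)\le C(s,\la)B(1+t)^{-s}$.
\end{lemma}

\begin{proof}
Let $t_0=(1+s)/\la$ and choose $\tau=t_0/(t_0+t)$. The inequality becomes
$\frac d{dt}\{(t_0+t)^{1+s}y\}\le t_0^{1+s}B$. Hence
$(t_0+t)^{1+s}y(t)\le t_0^{1+s}B(1+t)$.
\end{proof}

\end{document}
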